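# A short proof that the uniform CC-condition passes to the dual Gabor window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza, Christensen and Janssen proved that, on a rational lattice, the uniform CC-condition passes from a Gabor window to its canonical dual. We prove this by multiplying out the terms of a single Neumann series. No Zak transform, determinant or form of Wiener's lemma is used. We also give a short proof of their theorem that the CC-condition is equivalent to unconditional convergence of the Walnut series. One example shows that both theorems fail for every irrational ab < 1.

## 1. Results and earlier work

Fix a, b > 0, and write $T_xf(t)=f(t-x)$ and $E_yf(t)=e^{2\pi iyt}f(t)$. For $g\in L^2(\mathbb R)$, the system $(g,a,b)$ is a *frame* with bounds $0<A\le B$ if its frame operator

$$Sf=\sum_{m,n\in\mathbb Z}\langle f,E_{mb}T_{na}g\rangle E_{mb}T_{na}g$$

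is bounded and satisfies $AI\le S\le BI$. The canonical (Wexler–Raz) dual window is $S^{-1}g$. Put

$$G^g_k(t)=\sum_{n\in\mathbb Z} g(t-na)\overline{g(t-na-k/b)},\qquad 
\omega_g(L)=\operatorname*{ess\,sup}_t\sum_{|k|>L}|G^g_k(t)|.$$

The functions $G_k^g$ are $a$-periodic. The window satisfies the *CC-condition* if $\sum_k|G^g_k|\in L^\infty$. It satisfies the *uniform CC-condition* (UCC) if $\omega_g(L)\to0$ as $L\to\infty$. Its *Walnut series* is $b^{-1}\sum_kG_k^g\,T_{k/b}f$.

The paper [1] does not single out one theorem. We take its main theorem to be Theorem 4.14, which is the case $\alpha=-1$ of the following.

**Theorem A.** *Let $ab=p/q$ with $p,q$ positive integers, and let $(g,a,b)$ be a frame satisfying UCC. Then $S^\alpha g$ satisfies UCC for every real $\alpha$. Moreover, if $K\ge0$ is an integer with $\omega_g(K)\le bA/(4p)$, then $\gamma=S^{-1}g$ satisfies*

$$\sum_k|G_k^\gamma(t)|\le \frac{4b(2K+1)B}{A^2}\quad\text{a.e.}$$

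We also prove the other principal result, [1, Theorem 6.8], in its full generality.

**Theorem B.** *Let $ab=p/q$, and let $H_k$, $k\in\mathbb Z$, be measurable $a$-periodic functions. Then $\sum_kH_kT_{k/b}f$ converges unconditionally in $L^2(\mathbb R)$ for every $f\in L^2(\mathbb R)$ if and only if $\sum_k|H_k|\in L^\infty$.*

Rationality is necessary in both theorems.

**Theorem C.** *For every $a,b>0$ with $ab<1$ irrational, there is a frame $(g,a,b)$ satisfying UCC whose canonical dual fails even the CC-condition. The Walnut series of this dual nevertheless converges unconditionally for every $f\in L^2(\mathbb R)$.*

### Earlier proofs

The proof of Theorem 4.14 in [1] passes to $p\times p$ Zak matrices and computes their Fourier coefficients (Propositions 4.4 and 4.9). It then applies Cramer's rule and a uniform version of Wiener's $1/f$ lemma. That version is obtained by tracking the constants in Newman's proof [2] with Bernstein's inequality. The proof of Theorem 6.8 uses the Zak transform, a decomposition into strips and Lebesgue points. I know of no later published proof of either theorem.

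Theorem A contains Wiener's lemma. Take $a=b=1$ and let $g$ be constant on each $[n,n+1)$, with values the Fourier coefficients of a nonvanishing absolutely convergent series $\varphi$. The theorem then says that $|\varphi|^{-2}$, and hence $1/\varphi=\bar\varphi|\varphi|^{-2}$, has an absolutely convergent Fourier series. A proof that cites a Wiener lemma therefore cites the main difficulty.

This applies to the shortest route I know through the existing literature. That route uses the fibre matrices of Ron and Shen [3] and the noncommutative Wiener lemma for matrices with summable diagonals [4–7]. It also needs uniformity in the fibre, from a compactness argument or from quantitative estimates such as those of Baskakov and Krishtal [8]. Krishtal and Okoudjou [9] use the noncommutative lemma to show that the stronger condition $\sum_k\|G^g_k\|_\infty<\infty$ passes to the dual for all $a,b$.

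Bickel and Lindner [10, Theorem 3.1] treat band matrices by a Neumann series. In the arXiv version, their passage to general matrices uses continuity of inversion in the Wiener norm at the limit matrix. This presupposes that its inverse lies in the algebra, so the argument cannot be used here.

### What is new

Lemma 1 below replaces Wiener's lemma, its matrix extension and the uniformity argument by one counting estimate. Its starting point is Newman's idea: split off a polynomial part and accept a loss that is polynomial in $n$ in the $n$-th power. Newman's argument uses commutativity. We avoid this by splitting the remainder into single diagonals, which move a band without widening it. I have not seen this argument elsewhere.

The same proof gives the explicit bound in Theorem A and all the powers $S^\alpha g$, an extension proposed but not carried out in [1]. Theorem C also appears to be new. It is not used in the proofs of Theorems A and B.

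## 2. Proof of Theorem A

For a bounded matrix $X$ on $\ell^2(\mathbb Z)$, with operator norm $\|X\|$, put

$$d_k(X)=\sup_j|X_{j,j+k}|,\qquad \sigma(X)=\sum_kd_k(X),\qquad \tau_L(X)=\sum_{|k|>L}d_k(X).$$

Then $d_k(X)\le\|X\|$, and $d_k(X)$ is the operator norm of the $k$-th diagonal of $X$ taken alone.

**Lemma 1.** *Suppose $\|R\|+2\tau_K(R)\le\rho<\infty$. Then for all $n\ge1$ and $L\ge K$,*

$$\sigma(R^n)\le(2nK+1)\rho^n,\tag{1}$$

$$\tau_{nL}(R^n)\le(2nK+1)\,n\rho^{n-1}\tau_L(R).\tag{2}$$

*Proof.* Write $R=P+\sum_{|k|>K}D_k$, where $D_k$ is the $k$-th diagonal and $P$ is the remaining central band. Since $\|P\|\le\|R\|+\tau_K(R)$, the norms of all these pieces sum to at most $\rho$. Multiplying out gives $R^n=\sum W$, where $W$ runs over the ordered products of $n$ pieces, and $\sum\|W\|\le\rho^n$.

The indices of the nonzero diagonals of each piece lie in an interval of length at most $2K$. Diagonal indices add under multiplication, so each $W$ has at most $2nK+1$ nonzero diagonals. Hence $\sigma(W)\le(2nK+1)\|W\|$. Summing over $W$ gives (1).

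A product can have a nonzero diagonal outside $[-nL,nL]$ only if one of its $n$ factors is a $D_k$ with $|k|>L$. The norms of these products sum to at most $n\rho^{n-1}\tau_L(R)$. This gives (2). ∎

The next lemma is the standard fibre description of the frame operator [3]. It follows from Parseval's identity, and we include the proof. For $f\in L^2(\mathbb R)$, write $f[t]=(f(t-j/b))_{j\in\mathbb Z}$.

**Lemma 2.** *Let $(g,a,b)$ be a frame with bounds $A,B$, and define $M(t)_{j,j+k}=b^{-1}G^g_k(t-j/b)$. Then $AI\le M(t)\le BI$ a.e., and $(Sf)[t]=M(t)f[t]$ a.e. for every $f\in L^2(\mathbb R)$.*

*Proof.* Let $J$ be any interval of length $1/b$. The map $f\mapsto f[\cdot]$ is unitary onto $L^2(J;\ell^2)$, and

$$\langle f,E_{mb}T_{na}g\rangle=\int_J\langle f[t],g[t-na]\rangle e^{-2\pi imbt}\,dt .$$

Parseval's identity in $m$ gives

$$\langle Sf,f\rangle=\int_J\Phi_t(f[t])\,dt,\qquad \Phi_t(x)=b^{-1}\sum_n|\langle x,g[t-na]\rangle|^2 .$$

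Take $f[t]=1_F(t)x$, with $F\subset J$ measurable and $x$ in a countable dense subset of $\ell^2$. For a.e. $t$ we obtain $A\|x\|^2\le\Phi_t(x)\le B\|x\|^2$ on that subset. The upper bound extends to all $x$ by Fatou's lemma, and the lower bound then extends by continuity. Expanding the square shows that the matrix of $\Phi_t$ is $M(t)$. Polarization finishes the proof. ∎

Entry $0$ of this identity is the pointwise Walnut formula

$$Sf(t)=b^{-1}\sum_kG_k^g(t)f(t-k/b)\quad\text{a.e.}\tag{3}$$

An operator determines the coefficients in such a formula: test it on indicators of intervals of length $1/b$.

**Proof of Theorem A.** Put $\gamma=S^\alpha g$ and $\beta=2\alpha+1$. Since $S$ commutes with every $E_{mb}T_{na}$, the system $(\gamma,a,b)$ is a frame with frame operator

$$S^\alpha SS^\alpha=S^\beta=B^\beta\sum_{n\ge0}c_n(I-S/B)^n,\qquad c_n=(-1)^n\binom\beta n .$$

The $c_n$ grow at most polynomially. For the canonical dual, $\beta=-1$ and every $c_n$ equals $1$.

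Let $R(t)=I-M(t)/B$, so that $\|R(t)\|\le1-A/B$ a.e. Apply Lemma 2 to each term of the series and compare with (3) for $\gamma$. This gives

$$G_k^\gamma(t)=bB^\beta\sum_{n\ge0}c_n\,(R(t)^n)_{0,k}\quad\text{a.e.}\tag{4}$$

Since $p/b=qa$, each diagonal of $M(t)$ is $p$-periodic. Its supremum is therefore at most the sum of the moduli of $p$ consecutive entries, and so

$$\tau_L(R(t))\le\frac1{bB}\sum_{j=0}^{p-1}\sum_{|k|>L}|G^g_k(t-j/b)|\le\frac{p\,\omega_g(L)}{bB}\quad\text{a.e.}\tag{5}$$

This is the only use of rationality.

Choose $K$ with $\omega_g(K)\le bA/(4p)$. By (5), Lemma 1 applies to almost every $R(t)$ with this $K$ and with $\rho=1-A/(2B)<1$. By (4),

$$\omega_\gamma(m)\le bB^\beta\sum_{n\ge1}|c_n|\operatorname*{ess\,sup}_t\tau_m(R(t)^n).$$

By (2) and (5), each term of the sum tends to $0$ as $m\to\infty$. By (1), the terms are dominated by the summable sequence $|c_n|(2nK+1)\rho^n$. Hence $\omega_\gamma(m)\to0$, which is UCC.

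For $\alpha=-1$, (1) and (4) also give

$$\sum_k|G_k^\gamma(t)|\le\frac bB\sum_{n\ge0}(2nK+1)\rho^n\le\frac{b(2K+1)}{B(1-\rho)^2}=\frac{4b(2K+1)B}{A^2}.\qquad∎$$

## 3. Proof of Theorem B

Every $H_k$ has period $\lambda=p/b=qa$.

**Sufficiency.** This is the Schur test, as in [1, Theorem 6.4]. Suppose $\sum_k|H_k|\le D$ a.e. Grouping $k$ modulo $p$ gives $\sum_k|H_k(t+k/b)|\le pD$ a.e. By Cauchy–Schwarz,

$$\int\Big(\sum_k|H_k(t)|\,|f(t-k/b)|\Big)^2dt\le D\int\sum_k|H_k(t+k/b)|\,|f(t)|^2\,dt\le pD^2\|f\|_2^2 .$$

By dominated convergence, the series converges in $L^2$ in every order.

**Necessity.** We test on truncated periodic functions, a standard device in transference arguments. For finite $\Lambda\subset\mathbb Z$, let $V_\Lambda=\sum_{k\in\Lambda}H_kT_{k/b}$. Multiplication by $H_k$ maps $L^2$ into itself, so it is bounded by the closed graph theorem. The finite subsums of an unconditionally convergent series are bounded. The uniform boundedness principle therefore gives a constant $C$ with $\|V_\Lambda\|\le C$ for all $\Lambda$.

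Fix $s\in\{0,\dots,p-1\}$ and $\Lambda\subset\{s+mp:|m|\le r\}$, and put $H=\sum_{k\in\Lambda}H_k$. Let $u$ be the indicator of the $\lambda$-periodic set $\{|H|>C\}$. For an integer $N>r$, take

$$f=T_{-s/b}\big(u\,1_{[-N\lambda,N\lambda)}\big).$$

Then $V_\Lambda f=Hu$ on $[-(N-r)\lambda,(N-r)\lambda)$. Consequently

$$(N-r)\int_0^\lambda|H|^2u\le C^2N\int_0^\lambda u .$$

Dividing by $N$ and letting $N\to\infty$ forces $u=0$ a.e. Thus $|H|\le C$ a.e.

There are only countably many sets $\Lambda$. So for a.e. $t$, every finite subsum of $(H_k(t))_{k\in s+p\mathbb Z}$ has modulus at most $C$. Selecting terms by the sign of their real part gives $\sum_{k\in s+p\mathbb Z}|\operatorname{Re}H_k(t)|\le2C$, and the same holds for the imaginary parts. Summing over $s$ gives $\sum_k|H_k(t)|\le4pC$ a.e. ∎

## 4. Proof of Theorem C

Tessera [11] showed that the algebra of matrices with bounded absolute row and column sums is not inverse-closed in the bounded operators on $\ell^2$. We need a version of this phenomenon with uniformly small row tails. We then place it on Rokhlin-type towers for the irrational rotation.

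**Step 1: finite matrices.** For each $N\ge1$ we construct a symmetric matrix $Q_N$ with nonnegative entries, indexed by $0\le j<h_N$, such that:

1. $\|Q_N\|\le1/2$.
2. Some row of $(I-Q_N)^{-1}$ has sum at least $2^N$.
3. With $K_m=256^{2^m}$, we have $\sum_{l:\,|l-j|>K_m}(Q_N)_{jl}\le5\cdot2^{-m}$ for all $j$ and all $m\ge0$.

Take the rooted tree of depth $N$ in which every vertex of depth less than $N$ has 256 children. Let $h_N$ be its number of vertices. An edge between depths $n-1$ and $n$ has *level* $n$. Give it the weight $2^{-v(n)}/64$, where $v(n)$ is the exponent of 2 in $n$. Let $U$ be the matrix with these weights in the (parent, child) positions, and put $Q_N=U+U^*$.

The rows of $U$ have disjoint supports and $\ell^2$-norm at most $16/64$. So $\|U\|\le1/4$, which gives property 1.

The matrix $(I-Q_N)^{-1}=\sum_{n\ge0} Q_N^n$ dominates $U^N$ entrywise. The root row of $U^N$ has sum

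$$\prod_{n=1}^N\big(4\cdot2^{-v(n)}\big)=4^N2^{-v(N!)}\ge2^N,$$

which gives property 2.

For property 3, delete the edges whose level is divisible by $2^m$. Each remaining component has at most $2^m$ generations, and so fewer than $K_m$ vertices. These partitions become coarser as $m$ increases. We can therefore number the vertices so that every component, for every $m$, is an interval. An edge joining $j$ and $l$ with $|l-j|>K_m$ is then a deleted edge, so its weight is at most $2^{-m}/64$. Each vertex meets at most 257 edges, and property 3 follows.

**Step 2: disjoint towers.** Since $ab$ is irrational, translation by $1/b$ on $\mathbb R/a\mathbb Z$ has no periodic points. Choose arcs $I_N$ of positive length so short that the arcs $I_N-j/b$, $0\le j<h_N$, are disjoint, and that $2h_N|I_N|\le|I_{N-1}|/4$ for $N\ge2$. Put

$$Y_N=I_N\setminus\bigcup_{n>N}\ \bigcup_{|j|<h_n}(I_n+j/b).$$

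The removed set has measure at most $\frac14\sum_{n\ge N}|I_n|<|I_N|$, so $|Y_N|>0$. Since $h_N$ increases with $N$, the sets $Y_N-j/b$, for $N\ge1$ and $0\le j<h_N$, are pairwise disjoint. Regard them as $a$-periodic subsets of $\mathbb R$.

**Step 3: the frame.** Define an operator $S$ on $L^2(\mathbb R)$ by

$$Sf(t-j/b)=\sum_{l=0}^{h_N-1}(I-Q_N)_{jl}\,f(t-l/b)\qquad(t\in Y_N,\ 0\le j<h_N),$$

and by $Sf=f$ off the towers. Then $\frac12I\le S\le\frac32I$, and $S$ commutes with $T_a$ and $E_b$.

Since $a<1/b$, Parseval's identity shows that $g_0=\sqrt b\,1_{[0,a)}$ has frame operator $I$. Hence $g=S^{1/2}g_0$ has frame operator $S$, and its canonical dual $\gamma$ has frame operator $S^{-1}$. By uniqueness of the coefficients in (3), for a.e. $t\in Y_N$ and $0\le j<h_N$,

$$G_k^g(t-j/b)=b\,(I-Q_N)_{j,j+k},\qquad G_k^\gamma(t-j/b)=b\,\big((I-Q_N)^{-1}\big)_{j,j+k}.$$

Here entries with an index out of range are zero. Off the towers, both functions equal $b\delta_{k0}$.

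Property 3 gives $\omega_g(K_m)\le5b\,2^{-m}$, so $g$ satisfies UCC. By property 2, for each $N$ we have $\sum_kG_k^\gamma\ge b2^N$ on a set of positive measure. So $\gamma$ fails the CC-condition.

Finally, every $G_k^\gamma$ is nonnegative, so (3) gives

$$\sum_k|G_k^\gamma\,T_{k/b}f|=b\,S^{-1}|f|\in L^2(\mathbb R).$$

By dominated convergence, the Walnut series of $\gamma$ converges unconditionally. ∎

In particular, the CC-condition need not pass to the dual, a question raised after Theorem 4.5 of [1]. That negative answer is to be expected from the failure of norm-controlled inversion in the Wiener algebra [12]. Theorem C shows that on irrational lattices even UCC is not enough.
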